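\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\RG}{\mathsf{R}\Gamma}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
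\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\SL}{\mathsf{SL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Singular curves and moduli of bundles]{Derived categories of singular curves inside moduli spaces of bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be an integral projective curve of arithmetic genus at least two, with arbitrary singularities. We show that the Poincar\'e sheaf embeds the category of perfect complexes on $C$ into the derived category of any resolution of the compactified moduli space of stable rank two bundles with fixed determinant of odd degree. The same holds in every rank and coprime degree, except possibly for rational curves with exactly one singular point.
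\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero. We write $\BD(Y)$ for the bounded derived category of coherent sheaves on $Y$, and $\Perf(Y)$ for the category of perfect complexes. Let $C$ be an integral projective curve of arithmetic genus $g\ge2$, let $r\ge2$, and let $L$ be a line bundle on $C$ of degree $d$ prime to $r$. Stable torsion-free sheaves of rank $r$ and degree $d$ on $C$ have a fine projective moduli space \cite{Simpson}. Let $M=M_C(r,L)$ be the closure in it of the locus of vector bundles with determinant $L$. For any morphism $\tM\to M$ the Poincar\'e sheaf $\CE$ on $C\times\tM$ is flat over $\tM$, so it defines a Fourier--Mukai functor $\Phi_\CE\colon\Perf(C)\to\Perf(\tM)$.

For smooth $C$ the variety $M$ is a Fano manifold and this functor is well understood. Fonarev and Kuznetsov \cite{FK} proved that it is fully faithful when $r=2$ and $C$ is generic, and Narasimhan \cite{Narasimhan} removed the genericity assumption. Belmans and Mukhopadhyay \cite{BM} treated higher rank for $d=1$ and large $g$, and Lee and Moon \cite{LM} settled all coprime $r$ and $d$. In rank two the embedding is one piece of the semiorthogonal decomposition of Tevelev and Torres \cite{TT,Tevelev}. All these results assume that $C$ is smooth. Our main theorem drops this assumption and puts no condition on the type of the singularities.

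\begin{theorem}\label{thm:main}
Let $C$ be an integral projective curve of arithmetic genus $g\ge2$, let $L$ be a line bundle of degree prime to $r\ge2$, and let $\tM\to M_C(r,L)$ be any projective resolution of singularities. If $r\ge3$, assume that $C$ is not a rational curve with exactly one singular point. Then the functor
\[
\Phi_\CE\colon\Perf(C)\to\BD(\tM)
\]
is fully faithful.
\end{theorem}

Thus in rank two the theorem holds for \emph{every} integral curve of genus at least two. The curve need not be planar, Gorenstein or smoothable. The theorem makes $\BD(\tM)$ a categorical resolution of $C$ in the sense of \cite{KL}. For singular $C$ one cannot replace $\Perf(C)$ by $\BD(C)$, because the skyscraper sheaf of a singular point has infinitely many nonzero self-Ext groups.

If $M$ or its normalization has rational singularities, no resolution is needed. This is the case for all irreducible stable curves, where the target is again Fano. For these curves $M$ was studied by Nagaraj and Seshadri \cite{NS} and by Sun \cite{Sun}.

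\begin{theorem}\label{thm:nodal}
Let $C$ be an integral nodal curve of genus $g\ge2$ and let $\deg L$ be prime to $r\ge2$. The normalization $M^\nu$ of $M_C(r,L)$ is a Fano variety with canonical singularities, and $\Phi_\CE\colon\Perf(C)\to\Perf(M^\nu)$ is fully faithful.
\end{theorem}

The proof goes as follows. Following Rego \cite{Rego} and Bhosle \cite{Bhosle}, we view a bundle on $C$ as a lattice in a bundle on the normalization. We replace the closure of the variety of free lattices by a resolution $X$. We know almost nothing about the geometry of $X$, but we can compute the cohomology of its tautological bundles. To do so we collapse a vector bundle over $X$ onto an explicit complete intersection, as in Kempf's method \cite{Weyman}, and apply theorems of Koll\'ar and Musta\c{t}\u{a}. Together with the Hecke correspondence of Narasimhan and Ramanan \cite{NR}, this gives full faithfulness on a smooth stack of possibly unstable sheaves. We then remove the unstable locus by Teleman's quantization argument \cite{Teleman}, which is also used in \cite{LM,TT}.

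The last step is immediate when the unstable locus has codimension at least two. We prove this bound except for rational curves with one singular point, and for those we give an additional argument in rank two. We do not know whether the exception for $r\ge3$ is necessary.

Section~\ref{sec:main} reduces both theorems to two local statements about $X$, which are proved in Section~\ref{sec:local}.

\section{The Main Theorem}\label{sec:main}

All functors between derived categories are derived. The degree $d$ is arbitrary unless we say otherwise. We put $\chi=d+r(1-g)$ and fix a smooth point $x\in C$.

\subsection{A smooth stack of lattices}\label{ss:stack}

Let $\nu\colon\tC\to C$ be the normalization and let $\tg$ be the genus of $\tC$. We identify sheaves on $\tC$ with their direct images. Put $\tO=\nu_*\CO_{\tC}$, and let $\fc\subset\CO_C$ be the conductor, that is, the largest ideal of $\tO$ contained in $\CO_C$. Put
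\[
R=H^0(\CO_C/\fc),\qquad \tR=H^0(\tO/\fc),\qquad V=\tR^{\,r},\qquad G=\SL_r(\tR).
\]
These are products over the singular points $p\in C$. We set $\delta_p=\dim\tR_p/R_p$.

Let $X_p^\circ\cong G_p/\SL_r(R_p)$ be the orbit of $R_p^r$ in the Grassmannian of $\kk$-subspaces of $V_p$. Let $\overline X_p$ be its closure, and let $X_p\to\overline X_p$ be an equivariant projective resolution which is an isomorphism over $X_p^\circ$. Denote the products over $p$ by $X^\circ$, $\overline X$ and $X$. On $X$ there is a tautological sequence of vector bundles
\[
0\to\CU\to V\otimes\CO_X\to\CQ\to0,
\]
and each fibre $U$ of $\CU$ is an $R$-submodule of $V$.

Let $\CN=\CN_L$ be the stack of rank $r$ bundles $F$ on $\tC$ whose determinant is fibrewise isomorphic to $\nu^*L$. It is smooth and irreducible. Fix a generator of $L/\fc L$. The frames of $F/\fc F$ whose determinant is a constant multiple of this generator form a torsor under $G\cdot\Gm\subset\GL_r(\tR)$. The scalars $\Gm$ act trivially on $X$. Let
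\[
\beta\colon\CB=\CB_L\to\CN
\]
be the associated bundle with fibre $X$, and let $\CB^\circ$ and $\overline\CB$ be the bundles with fibres $X^\circ$ and $\overline X$. The stack $\CB$ is smooth and irreducible.

A point of $\CB$ gives a subspace $U\subset F/\fc F$, whose preimage $E\subset F$ is a torsion-free sheaf on $C$ of rank $r$ and degree $d$. The universal sheaves are flat over $\CB$ and fit into exact sequences
\begin{equation}\label{eq:seq}
0\to\CE\to\CF\to\CQ\to0,\qquad 0\to\fc\CF\to\CE\to\CU\to0.
\end{equation}
By patching along the conductor, $\CB^\circ$ is the stack of vector bundles on $C$ with determinant fibrewise isomorphic to $L$. Let $\CT$ be the stack of all torsion-free sheaves of rank $r$ and degree $d$ on $C$.

\begin{lemma}\label{lem:proj}
The morphism $\CB\to\CT$ is projective.
\end{lemma}

\begin{proof}
Choose an effective Cartier divisor $\Sigma$ with $\CO_C(-\Sigma)\subset\fc$. Then $E\subset F\subset E(\Sigma)$, so the pair $(F,U)$ is determined by $E$ and the subspace $F/E\subset H^0(E(\Sigma)/E)$. Conversely, consider a subspace of the right dimension and its preimage $F\subset E(\Sigma)$. The conditions $\tO F\subset F$ and $\fc F\subset E$ are closed. They imply that $F$ is a vector bundle on $\tC$, also in flat families. The conditions $\det F\cong\nu^*L$ and $U\in\overline X$ are closed as well. So $\overline\CB$ is a closed substack of a Grassmann bundle over $\CT$. Finally, $\CB\to\overline\CB$ is projective.
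\end{proof}

For $A\in\Perf(C)$ let $\CE_A$ be the pushforward of $\CE\otimes A$ to $\CB$, a perfect complex. Define $\CF_A$ on $\CN$ in the same way for $A\in\Perf(\tC)$. We also use the line bundle
\[
\Theta=(\det\CE_{\CO})^{-r}\otimes(\det\CE_x)^{\chi},
\]
where $\CE_x$ is the fibre at $x$. It has weight zero for the scalars. In the coprime case it comes from an ample line bundle on the moduli space of stable sheaves. Indeed, the polarization in Simpson's construction \cite{Simpson} is
\[
(\det\CE_{\CO(lx)})^{\chi+rm}\otimes(\det\CE_{\CO(mx)})^{-\chi-rl}\cong\Theta^{l-m},\qquad l\gg m\gg0.
\]

\subsection{Unstable strata}

For an unstable sheaf $E$ let $E_1$ be its maximal destabilizing subsheaf, and put $E_2=E/E_1$. Let $r_1,r_2$ be their ranks and set
\[
e=r_2\chi(E_1)-r_1\chi(E_2)\ge1.
\]
Note that $\Hom(E_1,E_2)=0$. Let $\lambda$ be the one-parameter group of automorphisms of $E_1\oplus E_2$ with weight $1$ on $E_1$ and weight $0$ on $E_2$. All weights below refer to $\lambda$. The next lemma is a form of the quantization theorem \cite{Teleman,HL}.

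\begin{lemma}\label{lem:strata}
Let $\CY\to\CT$ be a projective morphism from a smooth stack. The unstable locus of $\CY$ is a disjoint union of smooth locally closed \emph{strata} $\CS_1,\CS_2,\dots$, with each $\CY^{ss}\cup\CS_1\cup\dots\cup\CS_n$ open. A stratum $\CS$ consists of the points that flow under $\lambda$ to its \emph{centre}, a connected family of $\lambda$-fixed points lying over sheaves $E_1\oplus E_2$. Moreover:
\begin{enumerate}
\item $\codim\CS$ is the Euler characteristic of the negative weight part of the tangent complex of $\CY$ at any point of the centre;
\item if all weights of a perfect complex $T$ along the centre are smaller than $\codim\CS$, then the local cohomology $\RG_{\CS}(T)$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the types of $E_1$ lexicographically by slope and rank. Fix a type, and let $\CT'\subset\CT$ be the bounded open substack on which no larger type occurs. Write $\CT'=[Q/\GL_N]$, where $Q$ is open in a Quot scheme and $\kk^N=H^0(E(mx))$ with $m\gg0$. Over $\CT'$ a subsheaf of the given type is unique if it exists, and $\Hom(E_1,E_2)=0$. So the relative Quot scheme of such subsheaves is a closed subscheme of $Q$. It has the form $\GL_N\times^PQ^+$, where $P$ is the parabolic subgroup of $\lambda$ and $Q^+$ is the locus where $H^0(E_1(mx))$ is the weight one subspace of $\kk^N$. As a set, $Q^+$ is the attracting locus of an open and closed subset of $Q^\lambda$.

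Let $\widetilde Q=Q\times_{\CT}\CY$, which is smooth and projective over $Q$. The preimage of $Q^+$ is a finite union of Bia\l ynicki-Birula cells $Z^+\to Z$ of $\widetilde Q$. These are smooth and $P$-invariant, and can be ordered so that the partial unions are closed. The strata are the images $[Z^+/P]$ of $\GL_N\times^PZ^+$. The normal bundle $N$ of a stratum restricts on $Z$ to $(T\widetilde Q)^{<0}/\mathfrak{gl}_N^{<0}$, which proves (1).

The complex $\RG_\CS(T)$ has an exhaustive filtration whose pieces are shifts of
\[
\RG\bigl([Z^+/P],\,T\otimes\det N\otimes\Sym^jN\bigr),\qquad j\ge0.
\]
The weight of $\det N$ is at most $-\codim\CS$. The weights of $\Sym^jN$, of the functions on the fibres of $Z^+\to Z$, and of the cochains of the nilradical of $P$ are all nonpositive. Under the assumption of (2) the total weight is negative, so there are no invariants.
\end{proof}

Consider a point in the centre of a stratum of $\CB$. There $F=F_1\oplus F_2$ with $E_i\subset F_i$, and we have $\lambda$-fixed points $\xi_p\in X_p$. Let
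\[
\CK=\{\phi\in F_1^\vee\otimes F_2\mid\phi(E_1)\subset E_2\}\subset\mathcal{H}om(E_1,E_2).
\]
For each singular point $p$ define integers
\begin{gather*}
j_p=r_2\delta_p-\dim(F_2/E_2)_p=\dim(F_1/E_1)_p-r_1\delta_p,\qquad t_p=\dim(T_{\xi_p}X_p)^{<0},\\
\rho_p=\dim\bigl((F_1^\vee\otimes F_2)/\CK\bigr)_p,\qquad c_p=\dim(\tO E_1/E_1)_p,\qquad\kappa_p=rj_p+t_p.
\end{gather*}
Call $\xi_p$ \emph{interior} if the Bia\l ynicki-Birula cell of its component of $X_p^\lambda$ meets $X_p^\circ$. The negative part of the tangent complex is built from $\RG(F_1^\vee\otimes F_2)[1]$ and the spaces $(T_{\xi_p}X_p)^{<0}$. We also have $r_2\deg F_1-r_1\deg F_2=e+r\sum j_p$. So Riemann--Roch gives two formulas:
\begin{equation}\label{eq:codim}
\codim\CS=r_1r_2(\tg-1)+e+\sum_p\kappa_p=-\chi(\CK)+\sum_p(t_p-\rho_p).
\end{equation}
Here $-\chi(\CK)\ge0$, because $H^0(\CK)\subset\Hom(E_1,E_2)=0$.

\begin{proposition}\label{prop:codim}
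Every unstable stratum of $\CB$ has positive codimension. It has codimension at least two unless $C$ is rational with exactly one singular point.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fixed} below, $\kappa_p\ge1$ for every $p$. If $\tg\ge2$, the first formula in \eqref{eq:codim} gives the claim. It also does so if $\tg=1$, since then $C$ has a singular point.

Let $\tg=0$ and let $n\ge1$ be the number of singular points. If some $\xi_p$ is interior, then $\kappa_p\ge r_1r_2$ by the same lemma, and the first formula gives $\codim\CS\ge e+n-1\ge n$. Otherwise $t_p>\rho_p$ for all $p$, and the second formula gives $\codim\CS\ge n$.
\end{proof}

\subsection{Full faithfulness on the stack}

We begin with the normalization, whose genus is arbitrary. The next lemma can also be deduced from Teleman's Borel--Weil--Bott theorem \cite{TelemanBWB}.

\begin{lemma}\label{lem:smooth}
We have $\RG(\CN,\CO)=\kk$, and $\RHom(\CF_A,\CF_{A'})\cong\RHom(A,A')$ for all line bundles $A,A'$ on $\tC$.
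\end{lemma}

\begin{proof}
Let $\CP\to\tC\times\CN$ be the projective bundle of triples $(y,F,F_y\twoheadrightarrow\ell)$ with $\dim\ell=1$, and put $F'=\ker(F\to\ell)$. The map $\pi'\colon(y,F,\ell)\mapsto(y,F')$ is a $\PP^{r-1}$-bundle over the stack of pairs with $\det F'\cong\nu^*L(-y)$. The line bundle $\ell$ restricts to its fibres as $\CO(-1)$.

Fixing $y$, we see that $\RG(\CN,\CO)$ does not depend on the determinant. Take it trivial if $\tg=0$, and of degree one otherwise. The semistable locus is then $B\GL_r$, or a $\Gm$-gerbe over a smooth unirational projective variety. It is dense, so Lemma~\ref{lem:strata}(2) gives $\RG(\CN,\CO)=\kk$.

The pushforward of $\ell$ to $\tC\times\CN$ is $\CF$. Hence
\[
\RHom(\CF_A,\CF_{A'})=\RG(\CP,\CF_A^\vee\otimes\ell\otimes A'_y).
\]
On $\CP$ there is a triangle $\ell^{-1}\otimes A_y^{-1}\to\CF_A^\vee\to(\CF'_A)^\vee$. Its last term is a pullback along $\pi'$, so it becomes acyclic after tensoring with $\ell\otimes A'_y$. What remains is
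\[
\RG(\CP,A_y^{-1}\otimes A'_y)=\RG(\tC,A^{-1}\otimes A')\otimes\RG(\CN,\CO).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:stack}
For every integral projective curve $C$, every $r\ge2$ and every $L$, the functor $\Perf(C)\to\Perf(\CB)$, $A\mapsto\CE_A$, is fully faithful.
\end{theorem}

\begin{proof}
Let $A,A'$ be line bundles on $C$ with $H^1(C,\fc\otimes A^{-1}\otimes A')=0$. It is enough to treat such pairs. Indeed, line bundles generate $\Perf(C)$ as a thick subcategory, and for fixed $A'$ so do the sufficiently negative powers $A$ of an ample line bundle.

Trivialize $A$ and $A'$ near the singular points. The sequences \eqref{eq:seq} give triangles
\[
\CE_A\to\beta^*\CF_{\nu^*A}\to\CQ,\qquad\beta^*\CF_{\fc\nu^*A}\to\CE_A\to\CU,
\]
and the same for $A'$. By Proposition~\ref{prop:local} below,
\[
\beta_*\CO=\CO,\qquad\beta_*\CU=\beta_*\CQ^\vee=0,\qquad\beta_*(\CU^\vee\otimes\CU)=R\otimes\CO.
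\]
Using Lemma~\ref{lem:smooth}, we obtain
\begin{gather*}
\RHom(\CE_A,\beta^*\CF_{\fc\nu^*A'})=\RHom(\CF_{\nu^*A},\CF_{\fc\nu^*A'})\cong H^0(C,\fc\otimes A^{-1}\otimes A'),\\
\RHom(\CE_A,\CU)=\RHom(\CU,\CU)=R.
\end{gather*}
So $\RHom(\CE_A,\CE_{A'})$ is concentrated in degree zero and has dimension
\[
h^0(\fc\otimes A^{-1}\otimes A')+\dim R=h^0(A^{-1}\otimes A').
\]
The same is true of $\RHom(A,A')$.

It remains to see that $\Hom(A,A')\to\Hom(\CE_A,\CE_{A'})$ is injective. Choose a direct sum of line bundles $E\in\CB^\circ$ with $H^0(E\otimes A)\ne0$. A nonzero map $A\to A'$ induces an injection $H^0(E\otimes A)\to H^0(E\otimes A')$, so the induced map $\CE_A\to\CE_{A'}$ is nonzero at $E$.
\end{proof}

\subsection{From the stack to the moduli space}

For $A,A'\in\Perf(C)$ the complex $\CE_A^\vee\otimes\CE_{A'}$ has weights in $\{-1,0,1\}$ along every centre. So Lemma~\ref{lem:strata}(2), Proposition~\ref{prop:codim} and Theorem~\ref{thm:stack} give the following, in any degree.

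\begin{proposition}\label{prop:ss}
If $C$ is not a rational curve with exactly one singular point, then the functor $\Perf(C)\to\Perf(\CB^{ss})$ is fully faithful.\qed
\end{proposition}

Now let $d$ be prime to $r$. The moduli space of stable sheaves is fine, so by Lemma~\ref{lem:proj} we have $\CB^{ss}=\tM\times B\Gm$, where $\tM$ is a smooth projective variety. It is nonempty by Proposition~\ref{prop:codim}. Its dense open subset corresponding to $\CB^\circ$ is the moduli space of stable bundles with determinant $L$. So $\tM$ is a resolution of $M$. The sheaf $\CE$ is the Poincar\'e sheaf twisted by the standard character of $\Gm$, and this twist does not affect morphisms.

Any two resolutions are dominated by a third, and pullback along a birational morphism of smooth projective varieties is fully faithful. It therefore suffices to prove Theorem~\ref{thm:main} for this $\tM$. Proposition~\ref{prop:ss} does this in all cases except the following one.

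\subsection{Rational curves in rank two}

In this subsection $r=2$, $\tC=\PP^1$, and $C$ has one singular point, with $\delta=g\ge2$. We drop the index $p$. Formula \eqref{eq:codim} becomes
\begin{equation}\label{eq:codim2}
\codim\CS=e-1+\kappa\ge e.
\end{equation}
Let $\CB_L^{\le e}\subset\CB_L$ be the open substack where $2\chi(E_1)-\chi\le e$ for all rank one subsheaves $E_1\subset E$.

\begin{lemma}\label{lem:divisor}
Suppose $\chi=1$ and $\CS$ is a stratum of codimension one. Then $\CS$ does not meet $\CB^\circ$, and at every point of its centre $E_1\cong\nu_*\CO_{\PP^1}$ and $E_2\cong\nu_*\CO_{\PP^1}(-1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:codim2} we have $e=\kappa=1$, so $\chi(E_1)=1$ and $\chi(E_2)=0$. By Lemma~\ref{lem:fixed}(3), no point of the centre is interior. Hence $\CS\cap\CB^\circ=\emptyset$.

Parts (1) and (2) of that lemma give $1=\kappa\ge2j+\rho+1\ge c+1$. So $c=0$, which means that $E_1$ is an $\tO$-module, and therefore $E_1\cong\tO$. Since $t>\rho$, the second formula in \eqref{eq:codim} gives $\chi(\CK)=0$. But $\CK\subset\mathcal{H}om(\tO,E_2)\subset E_2$ and $\chi(E_2)=0$. Hence $E_2=\CK$ is an $\tO$-module too.
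\end{proof}

\begin{lemma}\label{lem:theta}
If $d$ is odd, then $\RG(\CB^{ss},\Theta^{-1})=0$ and $\RG(\CB^{\le1},\Theta^{-1})=0$.
\end{lemma}

\begin{proof}
For any $L$ let $\CP$ parametrize points of $\CB_L$ together with a one-dimensional quotient $E_x\twoheadrightarrow\ell$, and put $E'=\ker(E\to\ell)$. We get two $\PP^1$-bundles
\[
\pi\colon\CP\to\CB_L,\qquad\pi'\colon\CP\to\CB_{L(-x)}.
\]
We have $\det E'_x\cong\det E_x$ and $\det\RG(E)\cong\det\RG(E')\otimes\ell$. Therefore
\begin{equation}\label{eq:hecke}
\omega_{\pi'}\cong\ell^2\otimes(\det\CE_x)^{-1}\cong\omega_\pi^{-1},\qquad
\pi^*\Theta^{-1}\cong\pi'^*\Theta^{-1}\otimes\omega_{\pi'}.
\end{equation}

Let $d$ be odd. Twisting by a line bundle, we may assume that $\chi=1$. By Lemma~\ref{lem:divisor} the unstable locus has codimension at least two in $\CB^\circ$. So a general fibre of $\pi'$ maps into the stable locus, and these curves cover a dense subset of $\tM$. By \eqref{eq:hecke} the line bundles $\omega_{\tM}$ and $\Theta$ have degrees $-4$ and $2$ on them. Hence $H^0(\tM,\omega_{\tM}\otimes\Theta)=0$. Since $\Theta$ is nef and big, Kawamata--Viehweg vanishing and Serre duality give $\RG(\tM,\Theta^{-1})=0$.

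Next we claim that for any $L$ and any $e\ge0$ with $e\equiv d\pmod2$,
\begin{equation}\label{eq:shift}
\RG(\CB_L^{\le e},\Theta^{-1})\cong\RG(\CB_{L(-x)}^{\le e-1},\Theta^{-1})[-1].
\end{equation}
Passing from a saturated rank one subsheaf of $E$ to its intersection with $E'$ changes $2\chi(E_1)-\chi$ by $\pm1$. It follows that
\[
\CP_2:=\pi'^{-1}\bigl(\CB_{L(-x)}^{\le e-1}\bigr)\ \subset\ \CP_1:=\pi^{-1}\bigl(\CB_L^{\le e}\bigr).
\]
The complement $\CP_1\setminus\CP_2$ consists of the points where $E'$ is unstable with invariant $e+1$ and $E'_1$ is saturated in $E$. The last condition says that $\ker(E'_x\to E_x)$ is different from $E'_{1,x}$.

Apply Lemma~\ref{lem:strata} to $\CP$ and the family $E'$. The preimage of each stratum of $\CB_{L(-x)}$ splits into two strata, according to whether these two lines agree. So $\CP_1\setminus\CP_2$ is a union of strata, each of codimension at least $e+1$ by \eqref{eq:codim2}. Along their centres $\pi^*\Theta^{-1}$ has weight $2\chi(E'_1)-\chi(E)=e$. Thus $\pi^*\Theta^{-1}$ has the same cohomology on $\CP_1$ and on $\CP_2$. Now \eqref{eq:shift} follows from \eqref{eq:hecke} by pushing forward along $\pi$ and $\pi'$.

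For odd $d$, apply \eqref{eq:shift} with $e=1$ and then with $e=0$. This gives
\[
\RG(\CB_L^{\le1},\Theta^{-1})\cong\RG(\CB_{L(-2x)}^{ss},\Theta^{-1})[-2]=0.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
We may assume that $\chi=1$. The bundles $\CO$ and $\CO(-x)$ generate $\Perf(C)$, since they generate $\CO_x$ and hence every $\CO(nx)$. By Theorem~\ref{thm:stack} it is enough to show that $T=\CE_A^\vee\otimes\CE_{A'}$ has the same cohomology on $\CB$ and on $\CB^{ss}$ for $A,A'\in\{\CO,\CO(-x)\}$. By \eqref{eq:codim2} we may replace $\CB$ by $\CB^{\le1}$.

Let $W(T)$ denote the local cohomology of $T$ along $\CB^{\le1}\setminus\CB^{ss}$. Lemma~\ref{lem:strata}(2) gives the following criterion. If all weights of $T$ are at most $1$, and the weight one part vanishes at the sheaf $\nu_*\CO\oplus\nu_*\CO(-1)$ of Lemma~\ref{lem:divisor}, then $W(T)=0$. For our $T$ this part is
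\[
\RG(\PP^1,\nu^*A(-1))^\vee\otimes\RG(\PP^1,\nu^*A'),
\]
which vanishes unless $A=\CO(-x)$ and $A'=\CO$.

In the remaining case we use Cramer's rule. For a complex of bundles $K=[K^0\to K^1]$ of rank one, the maximal minors define a morphism $\det K\to K$. It is an isomorphism wherever $K^0\to K^1$ is surjective. On $\CB^{\le1}$ both $\CE_\CO$ and $\CE_{\CO(-x)}^\vee[-1]$ are complexes of this form, so we get a morphism
\[
\Theta^{-1}\cong\det\CE_{\CO(-x)}\otimes\det\CE_\CO\longrightarrow\CE_{\CO(-x)}^\vee\otimes\CE_\CO[-1]=T[-1].
\]
It is an isomorphism wherever $H^1(E)=H^0(E(-x))=0$, in particular at $\nu_*\CO\oplus\nu_*\CO(-1)$. The line bundle $\Theta^{-1}$ has weight $e=1$, so the criterion applies to the cone. Thus $W(T)[-1]\cong W(\Theta^{-1})$, and this is zero by Lemma~\ref{lem:theta}.
\end{proof}

\begin{remark}
For $r\ge3$ and a rational curve with one singular point, Theorem~\ref{thm:stack} still holds. The only missing step is the removal of the unstable strata of codimension one, if there are any.
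\end{remark}

\subsection{Nodal curves}

\begin{proof}[Proof of Theorem~\ref{thm:nodal}]
A rational nodal curve of genus $g$ has $g\ge2$ singular points, so Theorem~\ref{thm:main} applies. Canonical singularities are rational \cite[Theorem~5.22]{KM}, and for a variety with rational singularities pullback to a resolution is fully faithful on perfect complexes. So it is enough to prove the statement about $M^\nu$.

For a node $p$ with preimages $p',p''$ we have $V_p=F_{p'}\oplus F_{p''}$. The variety $\overline X_p$ is the hyperplane section of the Grassmannian $\mathsf{Gr}(r,2r)$ on which the projections of $U$ to $F_{p'}$ and $F_{p''}$ have equal determinants. Up to a smooth cover it is open in the hypersurface $\{\det a=\det b\}$ in the space of pairs of matrices. This hypersurface is flat over $\mathbb A^1$ via $\det a$, and its fibres have rational singularities. Hence so does the hypersurface \cite{Elkik}. It follows that $\overline\CB^{ss}=M'\times B\Gm$, where $M'$ is Gorenstein with rational, hence canonical, singularities \cite[Corollary~5.24]{KM}. There is a birational morphism $f\colon M'\to M^\nu$.

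Let $D_p\subset M'$ be the divisor on which both determinants vanish. Then $\CO(D_p)=\det\CQ_p\otimes(\det\CE_x)^{-1}$. At a general point of $D_p$ the sheaf $E$ is locally isomorphic to $\CO^{r-2}\oplus\tO^2$, and $F$ is obtained by an elementary modification of the summand $\tO^2$ at each of $p'$ and $p''$. Any two directions for these modifications give a point of $D_p$ with the same $E$. So $D_p$ is $f$-exceptional.

Let $\Theta_F$ be the line bundle defined like $\Theta$, but from $\CF$. By \eqref{eq:seq} we have $\Theta_F=\Theta-r\sum D_p$ in additive notation. By Grothendieck--Riemann--Roch the canonical class of $\CN$ is $-2\Theta_F$ up to torsion. By adjunction the relative canonical class of $\overline\CB\to\CN$ is $-(2r-1)\sum D_p$. Therefore
\[
K_{M'}\sim_{\mathbb Q}-2f^*\Theta+\sum_pD_p.
\]
Thus $-K_{M^\nu}\sim_{\mathbb Q}2\Theta$ is ample and $K_{M'}-f^*K_{M^\nu}$ is effective. Since $M'$ has canonical singularities, so does $M^\nu$.
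\end{proof}

\section{Local computations}\label{sec:local}

We now prove the two statements about $X$ used above. We rely on the following theorems.

\smallskip\noindent
(K) If $f\colon Y\to Z$ is a projective surjective morphism of varieties with rational singularities, and its general fibre is irreducible and unirational, then $Rf_*\CO_Y=\CO_Z$ \cite[Theorem~7.1]{Kollar}.

\smallskip\noindent
(M) A locally complete intersection variety has rational singularities if all its jet schemes are irreducible \cite{Mustata}.

\smallskip\noindent
(B) The ideals of colength $c\ge1$ in $\kk[[u,v]]$ form a family of dimension $c-1$ \cite{Briancon}.

\subsection{A complete intersection}

Let $V^\vee$ be the $\kk$-linear dual of $V$, and consider the scheme
\[
Z=\{(s,t)\in V\times V^\vee\mid t(as)=0\text{ for all }a\in R\}.
\]
It is defined by $\dim R$ linearly independent bilinear equations.

\begin{lemma}\label{lem:Z}
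The scheme $Z$ is an integral complete intersection with rational singularities.
\end{lemma}

\begin{proof}
Fix $m\ge0$, and let $[\epsilon]$ denote the tensor product with $\kk[\epsilon]/\epsilon^{m+1}$. Identify $V^\vee[\epsilon]$ with the $\kk$-dual of $V[\epsilon]$ using the coefficient of $\epsilon^m$. The $m$th jet scheme $Z_m$ is then the scheme of pairs $(s,t)$ with $s\in V[\epsilon]$ and $t\perp R[\epsilon]s$. It is defined by $\dim R[\epsilon]$ equations. Its fibre over $s$ is a vector space whose dimension exceeds the expected one by $\dim\operatorname{Ann}_{R[\epsilon]}(s)$.

The ring $B=\tR[\epsilon]$ is a product of algebras $\kk[u,\epsilon]/(u^n,\epsilon^{m+1})$, so it is Gorenstein. Let $I\subset B$ be the ideal generated by the $r$ coordinates of $s$, and let $c$ be its colength. Then
\[
\dim\operatorname{Ann}_{R[\epsilon]}(s)\le\dim\operatorname{Ann}_B(I)=c.
\]
For $c\ge1$ the possible ideals $I$ form a family of dimension at most $c-1$ by (B). For each of them, the condition that all coordinates of $s$ lie in $I$ has codimension $rc$. So these vectors $s$ form a locus of codimension at least $rc-c+1>c$. The part of $Z_m$ over this locus has less than the expected dimension, and so contains no component of $Z_m$.

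Over the open set $c=0$ the scheme $Z_m$ is a vector bundle of the expected dimension. Hence $Z_m$ is an irreducible, generically smooth complete intersection. The case $m=0$ shows that $Z$ is integral, and (M) finishes the proof.
\end{proof}

\subsection{Cohomology of the tautological bundles}

\begin{proposition}\label{prop:local}
We have $\RG(X,\CO)=\kk$ and $\RG(X,\CU)=\RG(X,\CQ^\vee)=0$. The natural map $R\to\RHom(\CU,\CU)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $Y\subset X\times V\times V^\vee$ be the total space of $\CU\oplus\CQ^\vee$. It consists of triples $(\xi,s,t)$ with $s\in U$ and $t|_U=0$, where $U=\CU_\xi$. Since $U$ is an $R$-submodule, the projection gives a projective morphism $f\colon Y\to Z$. We check that it is surjective with irreducible unirational general fibre.

View elements of $V$ as columns over $\tR$, and elements of $V^\vee$ as rows with entries in $\tR^\vee$. Let $R^\perp\subset\tR^\vee$ be the annihilator of $R$. A general element of $R^\perp$ generates $\tR^\vee$, which is a free $\tR$-module of rank one. Indeed, otherwise $R^\perp$ would lie in one of the finitely many maximal submodules. Then $R$ would contain a nonzero ideal of $\tR$, contradicting the maximality of the conductor.

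The group $\SL_r(R)$ is transitive on the unimodular vectors of $R^r$. Hence the map
\[
G\times(R^\perp)^r\to Y,\qquad(\gamma,t_0)\mapsto(\gamma R^r,\ \gamma e_1,\ t_0\gamma^{-1})
\]
is dominant. We compute the fibre of its composition with $f$ over a general point $(s,t)\in Z$. Acting by $G$, we may assume that $s=e_1$. Then $t=(t_1,t')$ with $t_1\in R^\perp$, and we may assume that $t_1$ generates $\tR^\vee$. The fibre consists of the matrices
\[
\gamma=\begin{pmatrix}1&v\\0&h\end{pmatrix},\qquad h\in\SL_{r-1}(\tR),\quad v\in\tR^{\,r-1},\quad t_1v+t'h\in(R^\perp)^{r-1}.
\]
The values of $h$ and of $t_1v+t'h$ can be prescribed freely, and they determine $v$. So the fibre is the rational variety $\SL_{r-1}(\tR)\times(R^\perp)^{r-1}$. It dominates the general fibre of $f$, as required.

By Lemma~\ref{lem:Z} and (K) we have $Rf_*\CO_Y=\CO_Z$. This gives an isomorphism of bigraded spaces
\[
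\kk[Z]\cong\bigoplus_{a,b\ge0}\RG(X,\Sym^a\CU^\vee\otimes\Sym^b\CQ),
\]
induced by restriction of polynomials on $V\times V^\vee$. In bidegrees $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$ it reads
\begin{gather*}
\RG(\CO)=\kk,\qquad\RG(\CU^\vee)=V^\vee,\qquad\RG(\CQ)=V,\\
\RG(\CU^\vee\otimes\CQ)=\End_\kk(V)/R.
\end{gather*}
The tautological sequence now gives $\RG(\CU)=\RG(\CQ^\vee)=0$. It also identifies $\RHom(\CU,\CU)$ with the kernel of $\End_\kk(V)\to\End_\kk(V)/R$.
\end{proof}

\subsection{Fixed points}

Fix a singular point $p$. We localize at $p$ and omit it from the notation. Let $\xi\in X$ be fixed by $\lambda$, with lattice $E_1\oplus E_2\subset F_1\oplus F_2$, where $F_i=\tO^{r_i}$. The integers $j$, $t$, $\rho$, $c$ and $\kappa=rj+t$ are those defined before \eqref{eq:codim}.

\begin{lemma}\label{lem:fixed}
\begin{enumerate}
\item We have $t\ge\rho$ and $rj+\rho\ge r_2c$.
\item If $\xi$ is not interior, then $t>\rho$.
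\item If $\xi$ is interior, then $\kappa\ge r_1r_2$. If moreover $r=2$ and $\delta\ge2$, then $\kappa\ge2$.
\end{enumerate}
In particular, $\kappa\ge1$ in all cases.
\end{lemma}

\begin{proof}
The infinitesimal action of $G$ and the map to the Grassmannian give linear maps
\[
\Hom_{\tO}(F_1,F_2)\to(T_\xi X)^{<0}\to\Hom_\kk(E_1,F_2/E_2),
\]
whose composition has rank $\rho$. So $t\ge\rho$. If $t=\rho$, the first map is onto. Let $X^+$ be the Bia\l ynicki-Birula cell through $\xi$, whose tangent space at $\xi$ is $(T_\xi X)^{\ge0}$. Then $G\times X^+\to X$ is smooth at $(1,\xi)$, hence dominant, and $X^+$ meets the open orbit. This proves (2).

Put $F_1'=\tO E_1$. Since $\kk$ is infinite, $E_1$ contains an $\tO$-basis of $F_1'$. Evaluation on this basis maps $\Hom(F_1',F_2)$ onto $(F_2/E_2)^{r_1}$. The subspace $\Hom(F_1,F_2)$ has codimension $r_2\dim F_1/F_1'=r_2(r_1\delta+j-c)$. Hence
\[
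\rho\ge r_1(r_2\delta-j)-r_2(r_1\delta+j-c)=r_2c-rj,
\]
which completes the proof of (1).

For (3), note that $j$ and $t$ are constant on each component of $X^\lambda$. So we may assume that $\xi$ is the limit of a free lattice $E'\in X^\circ$. Then $E_1=E'\cap F_1$, and $E_2$ is the projection of $E'$ to $F_2$. Take a general $\CO$-basis of $E'$. It is also an $\tO$-basis of $F_1\oplus F_2$, and its first $r_2$ vectors project to an $\tO$-basis of $F_2$. Their images span a free $\CO$-submodule $E_2'\subset E_2$ of colength $r_2\delta$ in $F_2$. Thus $j=\dim E_2/E_2'\ge0$.

The last $r_1$ coordinates identify $F_1$ with $\tO^{r_1}$, and identify $E_1$ with the kernel of a map $\CO^{r_1}\to E_2/E_2'$. This kernel meets $\kk^{r_1}$ in dimension at least $r_1-j$. So $E_1$ contains at least $r_1-j$ members of a basis of $F_1$. Evaluating on them gives
\[
\kappa\ge rj+\rho\ge rj+\max(r_1-j,0)\,(r_2\delta-j).
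\]
If $j\ge\min(r_1,r_2)$, then already $rj\ge r_1r_2$. Otherwise the right side is at least
\[
rj+(r_1-j)(r_2-j)=r_1r_2+j^2.
\]
For $r=2$ the bound reads $\kappa\ge\delta$ if $j=0$, and $\kappa\ge2$ if $j\ge1$. This proves (3).

The last assertion follows from (3) if $\xi$ is interior, and from (1) and (2) otherwise.
\end{proof}

\end{document}
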